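\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\restr}{\,\llcorner\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Besicovitch--Federer along a null set of planes]{The Besicovitch--Federer projection theorem along a null set of planes and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

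\begin{abstract}
We construct a compact set $\Gamma$ of $m$-planes in $\R^n$ with Haar measure zero, and a probability measure $\nu$ on it, for which the Besicovitch--Federer projection theorem holds: a set of finite $\HH^m$-measure is purely unrectifiable if and only if its projection onto $\nu$-almost every plane is negligible. Thus not every null set of planes is exceptional, although in the plane exceptional sets can be larger than $\Gamma$ in the sense of Hausdorff measures. The result extends to arbitrary finite measures with atomic slices. As applications, we prove rectifiability for the integral geometric measures with exponent $p>1$ built on $\nu$, and we give a criterion for positive analytic capacity that involves only a null set of directions.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Besicovitch--Federer projection theorem, exceptional directions, singular measure, integral geometric measure, unrectifiable set, analytic capacity

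\section{Introduction}

The formulas of Cauchy and Crofton recover the length of a curve from its intersections with random lines. For irregular sets, the link between size and projections is given by the theorem of Besicovitch \cite{bes} and Federer \cite{fed47}. Fix integers $0<m<n$. Let $\gamma_{n,m}$ be the Haar probability measure on the Grassmannian $\Gr(n,m)$, and let $\pi_V$ be the orthogonal projection onto $V$. The theorem says that a Borel set $E\subset\R^n$ with $\HH^m(E)<\infty$ is purely $m$-unrectifiable if and only if
\[
\HH^m(\pi_V(E))=0\quad\text{for $\gamma_{n,m}$-a.e. }V\in\Gr(n,m).
\]
The planes for which this equality fails are called \emph{exceptional} for $E$.

Tasso carried this principle beyond sets of $\sigma$-finite measure. In \cite{tas1} he showed that sets of finite integral geometric measure with exponent $p>1$ are rectifiable, which answered a question of Federer \cite[3.3.16]{fed}. In \cite{tas2} he proved a projection theorem for measures with atomic slices. There are also versions for transversal families of maps \cite{hjjl,tas1}, and quantitative versions for regular sets \cite{dab1,dab2}. In all these works the parameters are measured by a smooth measure.

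Much thinner families are known to suffice for theorems on the \emph{dimension} of projections. Fiedler and Stull \cite{fs} constructed small universal sets of directions for classes of regular sets. Cohen, Shmerkin, Wang and Zakharov \cite{cswz} proved Marstrand's dimension theorem for every uniformly perfect measure on directions. Such results do not detect rectifiability, since the typical projection of a purely unrectifiable $m$-set has full dimension and measure zero. Moreover, no estimate on the size of the exceptional set can improve on Besicovitch's theorem: for every gauge function $\phi$ with $\phi(r)/r\to\infty$ as $r\to0$, there is an exceptional set of directions with positive $\HH^\phi$-measure (see Appendix \ref{a:large}). One may therefore suspect that having measure zero is the only restriction on a compact set of exceptional planes.

\medskip
\begin{center}
\textbf{(Q)}: \emph{Can the projection theorem hold for a measure that is singular with respect to $\gamma_{n,m}$?}
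\end{center}

\subsection{Our answer to question (Q)}
It can, in every dimension and codimension.

\begin{theorem}\label{t:bf}
There exist a compact set $\Gamma\subset\Gr(n,m)$ with $\gamma_{n,m}(\Gamma)=0$ and a Borel probability measure $\nu$ on $\Gamma$ with the following property. A Borel set $E\subset\R^n$ of $\sigma$-finite $\HH^m$-measure is purely $m$-unrectifiable if and only if
\[
\HH^m(\pi_V(E))=0\quad\text{for $\nu$-a.e. }V.
\]
\end{theorem}

The same $\Gamma$ and $\nu$ are used throughout the paper. In particular, a set of finite measure whose projections onto the planes of $\Gamma$ all have positive measure must have a nontrivial rectifiable part. Every rotated copy of $\nu$ has the same property, and the average of these copies is $\gamma_{n,m}$. Hence Theorem \ref{t:bf} contains the classical theorem, which is not used in the proof.

For small $\delta$, the $\delta$-neighbourhood of $\Gamma$ has Haar measure at most
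\begin{equation}\label{e:size}
\exp\Big(-c\,\frac{\log(1/\delta)}{\log\log(1/\delta)}\Big).
\end{equation}
In the plane this gives $\HH^\phi(\Gamma)=0$ for $\phi(r)=r\log(1/r)$, while some exceptional sets have positive $\HH^\phi$-measure. So the theorem depends on the arrangement of $\Gamma$, and not only on its size. Our set $\Gamma$ has full Hausdorff dimension. We do not know whether, in the plane, the dimension can be made smaller than one.

\medskip
\textbf{Challenges in the proof of Theorem \ref{t:bf}.}
Besicovitch's argument fixes one point $y$ and regards the mass seen from $y$ as a measure on the set of directions. A density lemma, now attributed to Mickle and Rad\'o \cite{mr}, shows that this measure has upper density $0$ or $\infty$ at almost every direction that it misses; see \cite[Section 4]{matsurvey}. For a singular $\nu$ the lemma is false. Indeed, Lebesgue measure is carried by a $\nu$-null set and has density one everywhere. Thus the mass seen from a single point can avoid $\nu$-almost every direction. We have to show that this cannot happen from many points at once.

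This raises a second difficulty. To average over $y$ we need two pieces of the set that overlap in projection and \emph{both} carry substantial mass. The classical conical density estimate provides only one such piece and a single point, and we have no lower density bound.

\medskip
\textbf{Novelties in our approach.}
Consider the slopes of the segments joining the points of one planar measure to the points of another. At resolution $1/L$, their distribution can be recovered from about $\sqrt L$ sample points, apart from the pairs that lie in overcrowded strips. There are only $\exp(C\sqrt L\log L)$ possible outcomes of such a sample, far fewer than the $2^L$ sign patterns of length $L$. Consequently one sign pattern is almost orthogonal to all these distributions simultaneously (Lemma \ref{l:sampling}). Taking a union bound over small samples is an idea that goes back to Vapnik and Chervonenkis \cite{vc}.

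We build $\nu$ from infinite products of such patterns. Averaged over $y$, the mass seen from $y$ then barely notices the factors of the product, and the covering argument of Mickle and Rad\'o controls the overcrowded strips. This shows that two heavy pieces cannot lie far apart in one narrow strip (Proposition \ref{p:key}). That fact yields a Lipschitz graph directly, with no use of conical densities.

\subsection{Integral geometric measures and Vitushkin's conjecture}
For $1\le p\le\infty$, let $\II^m_{p,\nu}$ be the measure obtained by Carath\'eodory's construction, over all Borel sets $B\subset\R^n$, from the gauge
\[
B\mapsto\big\|V\mapsto\HH^m(\pi_V(B))\big\|_{L^p(\nu)}.
\]
With $\gamma_{n,m}$ in place of $\nu$ these are Federer's integral geometric measures, up to normalization. For those, rectifiability fails when $p=1$ by Mattila's example \cite{mat86}, and holds when $p>1$ by \cite{tas1}. The positive result survives when almost all planes are discarded.

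\begin{theorem}\label{t:federer}
Let $p>1$ and let $E\subset\R^n$ be a Borel set with $\II^m_{p,\nu}(E)<\infty$. Then $\II^m_{p,\nu}(E\setminus R)=0$ for some countably $m$-rectifiable Borel set $R$.
\end{theorem}

The open half of Vitushkin's conjecture asks whether a compact planar set with positive Favard length has positive analytic capacity $\gamma$. We do not settle it. Among the partial results are the single-scale criteria of Chang and Tolsa \cite{ct} and of Tasso \cite{tas1}. The first needs an interval of directions, and the second a set of directions of positive length. The following criterion keeps a slicing hypothesis, as in \cite{tas1}, but both of its assumptions concern only directions in the null set $\Gamma$.

\begin{corollary}\label{c:vit}
Let $\mu$ be a finite measure on a compact set $E\subset\mathbb C$. Suppose that, for all lines $\ell$ in a set of positive $\nu$-measure, $\pi_{\ell\sharp}\mu$ is not singular with respect to $\HH^1$, and $E\cap\pi_\ell^{-1}(y)$ is at most countable for $\HH^1$-a.e. $y\in\ell$. Then $\gamma(E)>0$.
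\end{corollary}

\subsection{The central result and plan of the paper}
These statements follow from one theorem about measures.

\begin{definition}
Let $P$ be a linear map from $\R^n$ onto an $m$-dimensional space. A finite Borel measure $\sigma$ on $\R^n$ is \emph{sectional} for $P$ if $P_\sharp\sigma\ll\HH^m$ and the conditional measures of $\sigma$ on $P_\sharp\sigma$-almost all fibres of $P$ are purely atomic.
\end{definition}

\begin{theorem}\label{t:central}
Let $\mu$ be a finite Borel measure on $\R^n$. For $\nu$-a.e. $V$, every finite measure $\sigma\ll\mu$ that is sectional for $\pi_V$ is $m$-rectifiable.
\end{theorem}

Section \ref{s:prelim} collects notation and known results. In Section \ref{s:measure} we construct a singular measure on the set of slopes, and in Section \ref{s:plane} we prove the planar theorem. Section \ref{s:higher} passes to all dimensions by slicing. The applications are derived in Section \ref{s:appl}, and Appendix \ref{a:large} describes the large exceptional sets mentioned above.

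\section{Preliminary tools}\label{s:prelim}

\subsection{Measures and rectifiability}
The measures denoted by $\mu,\sigma,\alpha,\beta$ are finite Borel measures. Balls $B_r(x)$ are closed, $|\cdot|$ denotes Lebesgue measure, and $c,C>0$ are absolute constants that may change from line to line. A measure is \emph{$m$-rectifiable} if it is absolutely continuous with respect to $\HH^m\restr R$ for some countably $m$-rectifiable Borel set $R$. A set is \emph{purely $m$-unrectifiable} if it meets every such $R$ in an $\HH^m$-null set.

\begin{theorem}[Preiss \cite{pre}]\label{t:preiss}
A measure $\mu$ is $m$-rectifiable if and only if $\lim_{r\to0}r^{-m}\mu(B_r(x))$ exists and belongs to $(0,\infty)$ for $\mu$-a.e. $x$.
\end{theorem}

We use this theorem only to express rectifiability by a Borel condition. Let $R(\mu)$ be the set of points at which the limit exists in $(0,\infty)$. By Theorem \ref{t:preiss} and differentiation of measures,
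\begin{equation}\label{e:R}
\text{a measure $\sigma\ll\mu$ is $m$-rectifiable if and only if it is concentrated on $R(\mu)$.}
\end{equation}

\begin{theorem}[{\cite[3.1.4, 3.1.8]{fed}}]\label{t:partials}
Let $g\colon\R^m\to\R$ be Lebesgue measurable. The domain of each approximate partial derivative of $g$ is measurable. The set where all of them exist is covered, up to a null set, by countably many measurable sets on each of which $g$ is Lipschitz.
\end{theorem}

\subsection{Atoms of the slices}
Let $P\colon\R^n\to\R^m$ be linear and onto. Let $Q_j(x)$ be the half-open dyadic cube of side $2^{-j}$ containing $x$. For a Borel set $Q$, put
\[
f_Q(x):=\lim_{w\to0}\frac{\mu\big(Q\cap P^{-1}(B_w(Px))\big)}{|B_w(0)|}
\]
whenever the limit exists. We denote by $A(\mu,P)$ the set of points $x$ at which $f_{\R^n}(x)$ and all the $f_{Q_j(x)}(x)$ exist and are finite, and at which
\[
a(x):=\lim_{j\to\infty}f_{Q_j(x)}(x)>0.
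\]
The limits in $w$ may be taken along the rationals. Hence the conditions $x\in A(\mu,P)$ and $x\in R(\mu)$ are jointly Borel in $x$, in $P$, and in the parameter of any Borel family of measures $\mu$.

\begin{lemma}\label{l:atoms}
\begin{enumerate}
\item A measure $\sigma\ll\mu$ is sectional for $P$ if and only if it is concentrated on $A(\mu,P)$.
\item Every Borel subset of $A(\mu,P)$ is, up to a $\mu$-null set, a countable union of compact subsets $F$ on which $P$ is injective and for which
\[
P_\sharp(\mu\restr F)=\big(a\circ(P|_F)^{-1}\big)\,\LL^m\restr P(F).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Disintegrate $\mu=\int\eta_y\,dP_\sharp\mu(y)$, and let $\varphi$ be the density of the absolutely continuous part of $P_\sharp\mu$. We have $P_\sharp(\mu\restr Q)=\eta_y(Q)\,P_\sharp\mu$. By differentiation of measures, $f_{\R^n}=\infty$ at $\mu$-almost every point lying over the singular part of $P_\sharp\mu$. At $\mu$-almost every other point $x$ we have $0<\varphi(Px)<\infty$ and $f_Q(x)=\varphi(Px)\eta_{Px}(Q)$ for all dyadic cubes $Q$. At these points
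\[
a(x)=\varphi(Px)\,\eta_{Px}(\{x\}).
\]
So $A(\mu,P)$ is, up to a null set, the set of atoms of the slices over the absolutely continuous part. This gives (1), because the slices of $\sigma=\theta\mu$ are the normalized measures $\theta\eta_y$.

The map $P$ is injective on each set $\{x\in Q:\eta_{Px}(\{x\})>\frac12\eta_{Px}(Q)\}$, and these sets cover the atoms as $Q$ ranges over the dyadic cubes. Statement (2) follows by inner regularity.
\end{proof}

In view of \eqref{e:R} and Lemma \ref{l:atoms}, the conclusion of Theorem \ref{t:central} for a given projection $P$ is equivalent to
\begin{equation}\label{e:goal}
\mu\big(A(\mu,P)\setminus R(\mu)\big)=0.
\end{equation}

\subsection{Slopes and strips}
We write points of the plane as $x=(t(x),h(x))$. For $\lambda\in\R$ and $w>0$, set
\[
P_\lambda x:=t(x)-\lambda h(x),\qquad S(y,\lambda,w):=\{x:|P_\lambda x-P_\lambda y|\le w\}.
\]
The \emph{slope} of a pair is $s(x,y):=\frac{t(x)-t(y)}{h(x)-h(y)}$, with $s(x,y):=\infty$ if $h(x)=h(y)$. For finite slopes,
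\begin{equation}\label{e:slope}
P_\lambda x-P_\lambda y=\big(s(x,y)-\lambda\big)\big(h(x)-h(y)\big).
\end{equation}

\section{A singular measure on the set of slopes}\label{s:measure}

\subsection{A sampling lemma}
Given an even integer $L\ge4$, let $c_j:=[j/L,(j+1)/L)$ for $0\le j<L$. A \emph{pattern of length $L$} is a function $\chi$ of the following form. For $1\le i<L/2$ it equals some $\epsilon_i\in\{-1,1\}$ on $c_{2i-1}$ and $-\epsilon_i$ on $c_{2i}$. It vanishes everywhere else, including at $\infty$. Thus $\chi$ has mean zero and vanishes on $c_0$ and $c_{L-1}$.

\begin{lemma}\label{l:sampling}
For every even $L\ge4$ there is a pattern $\chi^L$ of length $L$ with the following property. Let $\alpha,\beta$ be measures on $\R^2$ of mass at most $1$. Let $\Omega\subset\R^2\times\R^2$ be a Borel set such that, for all $j$, $x$ and $y$,
\begin{equation}\label{e:light}
\alpha\{x':(x',y)\in\Omega,\ s(x',y)\in c_j\}\le\frac1L,\qquad
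\beta\{y':(x,y')\in\Omega,\ s(x,y')\in c_j\}\le\frac1L.
\end{equation}
Then
\[
\Big|\iint\chi^L(s(x,y))\,d\alpha(x)\,d\beta(y)\Big|\le CL^{-1/7}+(\alpha\otimes\beta)\{(x,y)\notin\Omega:s(x,y)\in[0,1)\}.
\]
\end{lemma}

\begin{proof}
Let $N:=\lceil\sqrt L\rceil$ and $\Theta:=N^{1/3}$. Given at most $N$ points $x_a$ and at most $N$ points $y_b$, let $n_j$ be the number of pairs $(a,b)$ with $s(x_a,y_b)\in c_j$.

\emph{Step 1: choice of the pattern.} For given numbers of points, the vector $(n_j)$ is determined by the signs of the linear forms
\[
h(x_a)-h(y_b),\qquad P_{j/L}x_a-P_{j/L}y_b\quad(0\le j\le L).
\]
These are at most $N^2(L+2)$ forms in at most $4N$ variables. Now $M$ linear forms on $\R^d$ produce at most $(2M+1)^d$ sign vectors, zeros included. Indeed, adding one hyperplane creates at most two new faces for each face induced on it, and the bound follows by induction. So there are at most $\exp(CN\log L)$ possible vectors $(n_j)$.

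Choose the signs $\epsilon_i$ independently and uniformly, and let $\chi_j$ be the value of the pattern on $c_j$. Since $\sum_j\min(n_j,\Theta)^2\le\Theta N^2$, Hoeffding's inequality gives, for each fixed vector,
\[
\mathbb P\Big(\Big|\sum_j\chi_j\min(n_j,\Theta)\Big|>u\Big)\le2\exp\Big(-\frac{u^2}{2\Theta N^2}\Big).
\]
By the union bound there is a pattern $\chi^L$ such that, for \emph{all} choices of the points,
\begin{equation}\label{e:union}
\Big|\sum_j\chi_jn_j\Big|\le C\sqrt{\Theta N^3\log L}+\sum_j(n_j-\Theta)_+.
\end{equation}

\emph{Step 2: sampling.} Draw $x_1,\dots,x_N$ according to $\alpha$ and $y_1,\dots,y_N$ according to $\beta$, all independently. Each draw from $\alpha$ produces no point with probability $1-\alpha(\R^2)$, and likewise for $\beta$. Then
\[
\mathbb E\sum_j\chi_jn_j=N^2\iint\chi^L(s(x,y))\,d\alpha\,d\beta.
\]
Write $n_j=n_j'+n_j''$, where $n_j'$ counts the pairs in $\Omega$. Then $(n_j-\Theta)_+\le(n_j')^2/\Theta+n_j''$.

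Let $p_j:=(\alpha\otimes\beta)\{(x,y)\in\Omega:s(x,y)\in c_j\}$, so that $p_j\le1/L$ and $\sum_jp_j\le1$. Two index pairs either coincide, share one index, or are disjoint. Using \eqref{e:light} in the second case, we get
\[
\mathbb E\sum_j(n_j')^2\le\sum_j\Big(N^2p_j+\frac{2N^3p_j}{L}+N^4p_j^2\Big)\le CN^2.
\]
Also, $N^{-2}\,\mathbb E\sum_jn_j''$ is exactly the last term in the statement. Take expectations in \eqref{e:union} and divide by $N^2$. The remaining terms are
\[
C\sqrt{\Theta N^{-1}\log L}+C\Theta^{-1}\le CN^{-1/3}\sqrt{\log L}\le CL^{-1/7}.\qedhere
\]
\end{proof}

\subsection{The measure $\nu_1$}
Set $L_k:=2(k+1)^{21}$, $\ell_0:=1$ and $\ell_k:=\ell_{k-1}/L_k$. Then
\begin{equation}\label{e:Lk}
L_k^{-1/7}\le(k+1)^{-3},\qquad\log(1/\ell_k)\le Ck\log(k+1).
\end{equation}
The \emph{cells of generation $k$} are the intervals $[j\ell_k,(j+1)\ell_k)$, $j\in\mathbb Z$. Each cell of generation $k-1$ has $L_k$ children. Let $\chi_k$ be the $\ell_{k-1}$-periodic function equal to $\chi^{L_k}(\lambda/\ell_{k-1})$ on $[0,\ell_{k-1})$, and put
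\[
\rho_k:=\prod_{i=1}^k\big(1+\tfrac12\chi_i\big).
\]
The function $\rho_k$ is constant on the cells of generation $k$, and $\chi_{k+1}$ has mean zero on each of them. So there is a unique Radon measure $\nu_1$ on $\R$, without atoms, such that $\nu_1(I)=\int_I\rho_k$ for every cell $I$ of generation $k$. Making the patterns vanish at their ends is a standard way to obtain a doubling measure; compare \cite{kah}.

\begin{lemma}\label{l:nu}
\begin{enumerate}
\item The values of $\rho_k$ on two adjacent cells of generation $k$ differ by a factor of at most $3$.
\item There is a compact set $\Gamma_1\subset[0,1)$ with $\nu_1(\Gamma_1)>0$ whose $\delta$-neighbourhood has length at most \eqref{e:size} for small $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is clear for two children of one cell. Otherwise $\chi_k$ vanishes on both cells and their parents are adjacent, so we conclude by induction.

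Under the probability measure $\nu_1\restr[0,1)$ the functions $\chi_k$ are independent. The expectation of $\log(1+\frac12\chi_k)$ tends to $\frac34\log\frac32+\frac14\log\frac12>\frac18$. By the law of large numbers and Egorov's theorem, there is a compact set $\Gamma_1\subset[0,1)$ of positive measure on which $\rho_k\ge e^{k/8}$ for all large $k$. The cells of generation $k$ that meet $\Gamma_1$ then have total length at most $e^{-k/8}$. Choosing $k$ with $\ell_{k+1}<\delta\le\ell_k$ and using \eqref{e:Lk}, we obtain (2).
\end{proof}

\section{A structure theorem in the plane}\label{s:plane}

The aim of this section is the following planar result.

\begin{theorem}\label{t:plane}
Let $\mu$ be a finite Borel measure on $\R^2$. Then $\mu(A(\mu,P_\lambda)\setminus R(\mu))=0$ for $\nu_1$-a.e. $\lambda\in\R$.
\end{theorem}

The main step is the next proposition. For $G\subset\R^2\times\R$ we write $G_y:=\{\lambda:(y,\lambda)\in G\}$.

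\begin{proposition}\label{p:key}
For every $K\ge1$ there is $\eps\in(0,\frac12)$ with the following property. Let $\mu$ be a measure on $\R^2$, and let $G\subset\R^2\times\R$ be a Borel set such that, for every $(y,\lambda)\in G$,
\begin{gather}
\mu(S(y,\lambda,w))\le Kw\quad\text{for all }w>0,\label{e:G1}\\
\limsup_{w\to0}w^{-1}\mu\big(S(y,\lambda,w)\setminus B_r(y)\big)\le\eps\quad\text{for all }r>0.\label{e:G2}
\end{gather}
Let $\lambda_0,h_0\in\R$, let $J$ be an interval of length $w_0>0$, and let $D\ge w_0/\eps$. Let $X,Y\subset P_{\lambda_0}^{-1}(J)$ be Borel sets with $|h-h_0|\le D$ on $X$ and $|h-h_0|>2D$ on $Y$. Assume that
\begin{equation}\label{e:G3}
\nu_1(B_r(\lambda_0)\setminus G_y)\le\eps\,\nu_1(B_r(\lambda_0))\quad\text{for all $y\in Y$ and }0<r\le2w_0/D.
\end{equation}
Then $\min\{\mu(X),\mu(Y)\}<w_0/K$.
\end{proposition}

\begin{proof}
We assume $\mu(X)\ge w_0/K$ and estimate $\mu(Y)$.

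\smallskip
\emph{Step 1: the mass seen from a point.} For $i\ge1$, set
\[
D_i:=2^iD,\qquad\delta_i:=2w_0/D_i,\qquad Y_i:=\{y\in Y:D_i<|h(y)-h_0|\le2D_i\}.
\]
We fix $i$ until Step 5. If $x\in X$ and $y\in Y_i$, then
\begin{equation}\label{e:heights}
D_i/2\le|h(x)-h(y)|\le3D_i,
\end{equation}
and $|s(x,y)-\lambda_0|\le\delta_i$ by \eqref{e:slope}. For $y\in Y_i$ define a measure on $\R$ by
\[
\Pi_y(U):=D_i^{-1}\mu\{x\in X:s(x,y)\in U\}.
\]
It is supported in $B_{\delta_i}(\lambda_0)$ and has mass at least $\delta_i/(2K)$. By \eqref{e:slope}, \eqref{e:G1} and \eqref{e:heights},
\begin{equation}\label{e:cone}
\Pi_y(B_r(\lambda))\le3Kr\quad\text{for all $\lambda\in G_y$ and }r>0.
\end{equation}

Call a cell $I$ \emph{active} for $y$ if $\nu_1(I\cap G_y)>0$. An active cell has an active child, and the children of an inactive cell are inactive. By \eqref{e:cone}, $\Pi_y(I)\le3K|I|$ for every active cell.

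Next, consider an interval made of cells of one generation, at least one of which is active. Let $Z$ be the union of the inactive ones. We claim that
\begin{equation}\label{e:whitney}
\Pi_y(Z)\le6K|Z|.
\end{equation}
Indeed, each component $U$ of $Z$ is adjacent to an active cell of length at most $|U|$. Hence $U\subset B_{2|U|}(\lambda)$ for some $\lambda\in G_y$, and \eqref{e:cone} applies.

Let $k_i$ be the least $k$ with $\ell_k\le\delta_i$. Since $\delta_i\le\eps$, we have $k_i\ge1$. Let $U_i\subset B_{2\delta_i}(\lambda_0)$ be the union of the cells of generation $k_i$ that meet $B_{\delta_i}(\lambda_0)$. The ball $B_{2\delta_i}(\lambda_0)$ meets at most five cells of generation $k_i-1$. By Lemma \ref{l:nu}(1), $\rho_{k_i}$ varies by a bounded factor on their union. Therefore the probability measure $\nu^i:=\nu_1(U_i)^{-1}\nu_1\restr U_i$ satisfies
\begin{equation}\label{e:start}
\frac c{\delta_i}\le\frac{\nu^i(I)}{|I|}\le\frac C{\delta_i}\quad\text{for all cells $I\subset U_i$ of generation }k_i,
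\end{equation}
and $\nu_1(B_{2\delta_i}(\lambda_0))\le C\nu_1(U_i)$. Together with \eqref{e:G3}, the last inequality gives
\begin{equation}\label{e:bad}
\nu^i(\R\setminus G_y)\le C\eps\quad\text{for all }y\in Y_i.
\end{equation}

For $k\ge k_i$, let $\mathcal A_k(y)$ be the family of cells of generation $k$ in $U_i$ that are active for $y$. We shall follow the evolution of
\[
M_k(y):=\sum_{I\in\mathcal A_k(y)}\nu^i(I)\,\frac{\Pi_y(I)}{|I|}\le3K.
\]

\smallskip
\emph{Step 2: the initial and final values.} Let $Z$ be the union of the inactive cells of generation $k_i$ in $U_i$. By \eqref{e:start} and \eqref{e:bad}, $|Z|\le C\eps\delta_i$. In particular, some cell in $U_i$ is active if $\eps$ is small. By \eqref{e:whitney} and \eqref{e:start},
\begin{equation}\label{e:initial}
M_{k_i}(y)\ge\frac c{\delta_i}\big(\Pi_y(U_i)-6K|Z|\big)\ge\frac cK-CK\eps.
\end{equation}

On the other hand, let $\lambda\in G_y$ and let $I$ be the cell of generation $k$ containing $\lambda$. The points counted by $\Pi_y(I)$ lie in $S(y,\lambda,3\ell_kD_i)\setminus B_{D/2}(y)$. So \eqref{e:G2} gives $\limsup_k\Pi_y(I)/|I|\le3\eps$. Now $M_k(y)$ is the $\nu^i$-integral of a function bounded by $3K$. By Fatou's lemma and \eqref{e:bad},
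\begin{equation}\label{e:final}
\limsup_{k\to\infty}M_k(y)\le CK\eps.
\end{equation}

\smallskip
\emph{Step 3: passing to the next generation.} Let $k>k_i$. For $I\in\mathcal A_{k-1}(y)$, let $Z_y(I)$ be the union of the inactive children of $I$. Put
\[
b_k(y):=\sum_{I\in\mathcal A_{k-1}(y)}\frac{\nu^i(I)}{|I|}\,\Pi_y(Z_y(I)),\qquad
e_k(y):=\sum_{I\in\mathcal A_{k-1}(y)}\frac{\nu^i(I)}{|I|}\int_I\chi_k\,d\Pi_y.
\]
By the definition of $\nu_1$,
\begin{equation}\label{e:step}
M_k(y)=\sum_{I\in\mathcal A_{k-1}(y)}\frac{\nu^i(I)}{|I|}\int_{I\setminus Z_y(I)}\big(1+\tfrac12\chi_k\big)\,d\Pi_y
\ge M_{k-1}(y)+\tfrac12e_k(y)-\tfrac32b_k(y).
\end{equation}
Since $1+\frac12\chi_k\ge\frac12$, estimate \eqref{e:whitney} shows that the term of $b_k(y)$ indexed by $I$ is at most $12K\nu^i(Z_y(I))$. As $I$ ranges over the active cells of all generations, the sets $Z_y(I)$ are pairwise disjoint and meet $G_y$ in $\nu_1$-null sets. Hence, by \eqref{e:bad},
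\begin{equation}\label{e:bsum}
\sum_{k>k_i}b_k(y)\le CK\eps.
\end{equation}

\smallskip
\emph{Step 4: cancellation in $e_k$.} We claim that
\begin{equation}\label{e:cancel}
\Big|\int_{Y_i}e_k\,d\mu\Big|\le CK^2w_0L_k^{-1/7}+\int_{Y_i}b_k\,d\mu.
\end{equation}
Fix a cell $I\subset U_i$ of generation $k-1$, with left endpoint $\lambda_I$. Put $w:=D_i|I|\le2w_0$. Heights in $X\cup Y_i$ differ by at most $4D_i$, and $|\lambda_I-\lambda_0|\le2\delta_i$. So $P_{\lambda_I}(Y_i)$ has diameter at most $17w_0$, and we can cover it by at most $Cw_0/w$ disjoint intervals $W$ of length $w$. For each of them, let
\[
Y_W:=\{y\in Y_i:P_{\lambda_I}y\in W,\ I\text{ is active for }y\},\qquad
X_W:=\{x\in X:\dist(P_{\lambda_I}x,W)\le3w\}.
\]
If $y\in Y_W$, $x\in X$ and $s(x,y)\in I$, then $x\in X_W$ by \eqref{e:slope} and \eqref{e:heights}.

Suppose that $Y_W\ne\emptyset$, and pick $y\in Y_W$ and $\lambda\in I\cap G_y$. Then $X_W\cup Y_W\subset S(y,\lambda,8w)$. By \eqref{e:G1}, the measures
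\[
\alpha:=(8Kw)^{-1}\mu\restr X_W,\qquad\beta:=(8Kw)^{-1}\mu\restr Y_W
\]
have mass at most $1$. Let $\Omega$ be the set of pairs $(x,y)\in X_W\times Y_W$ such that $s(x,y)$ lies in a child of $I$ that is active for $y$.

Fix a child $I'$ of $I$, so that $D_i|I'|=w/L_k$. For given $y$, the points $x$ with $(x,y)\in\Omega$ and $s(x,y)\in I'$ have $\mu$-measure at most $3Kw/L_k$, by \eqref{e:cone}. For given $x$, suppose that $(x,y)\in\Omega$ and $s(x,y)\in I'$ for some $y$, and pick $\lambda\in I'\cap G_y$. Every $y'\in Y_W$ with $s(x,y')\in I'$ satisfies
\[
|P_\lambda y'-P_\lambda y|\le|P_\lambda y'-P_\lambda x|+|P_\lambda x-P_\lambda y|\le6w/L_k.
\]
So these points $y'$ have $\mu$-measure at most $6Kw/L_k$.

The linear map $(t,h)\mapsto(t-\lambda_Ih,|I|h)$ changes the slope $s$ into $(s-\lambda_I)/|I|$. After this change of variables, we have just verified \eqref{e:light} with $L=L_k$. We apply Lemma \ref{l:sampling} and multiply by $(8Kw)^2/D_i$. This gives
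\[
\Big|\int_{Y_W}\int_I\chi_k\,d\Pi_y\,d\mu(y)\Big|\le CK^2w|I|L_k^{-1/7}+\int_{Y_W}\Pi_y(Z_y(I))\,d\mu(y).
\]
Sum over $W$, multiply by $\nu^i(I)/|I|$, and sum over $I$. This proves \eqref{e:cancel}.

\smallskip
\emph{Step 5: conclusion.} Integrate \eqref{e:step} over $Y_i$, sum over $k$, and use \eqref{e:initial}, \eqref{e:final}, \eqref{e:bsum} and \eqref{e:cancel}. We obtain
\[
\Big(\frac cK-CK\eps\Big)\mu(Y_i)\le CK^2w_0\sum_{k>k_i}L_k^{-1/7}.
\]
Now we sum over $i$. The inequality $k>k_i$ means that $\ell_{k-1}\le\delta_i$, and $\delta_i\le2^{1-i}\eps$. For a given $k$, it therefore holds for at most $\log_2(1/\ell_{k-1})$ values of $i$, and for none if $\ell_{k-1}>\eps$. If $\eps$ is small in terms of $K$, then \eqref{e:Lk} yields
\[
\mu(Y)\le CK^3w_0\sum_{k:\,\ell_{k-1}\le\eps}\frac{\log(k+1)}{(k+1)^2}.
\]
The series converges, and its first index tends to infinity as $\eps\to0$. So $\mu(Y)<w_0/K$ for $\eps$ sufficiently small.
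\end{proof}

We can now prove the planar theorem.

\begin{proof}[Proof of Theorem \ref{t:plane}]
Suppose that the theorem fails, and replace $\mu$ by its restriction to $\R^2\setminus R(\mu)$. By \eqref{e:R}, no nonzero $1$-rectifiable measure is absolutely continuous with respect to the new $\mu$. By Lemma \ref{l:atoms}(1), the set $\{(x,\lambda):x\in A(\mu,P_\lambda)\}$ has positive $(\mu\otimes\nu_1)$-measure. We write $a(x,\lambda)$ and $f_Q(x,\lambda)$ for the quantities associated with $P_\lambda$.

\smallskip
\emph{Step 1: choice of the good pairs.} If $x\in A(\mu,P_\lambda)$, then $\sup_ww^{-1}\mu(S(x,\lambda,w))$ is finite. Choose $K\ge1$ so that the pairs for which this supremum is at most $K$ and $a(x,\lambda)\ge10/K$ form a set of positive measure. Let $\eps$ be given by Proposition \ref{p:key}.

Since $f_{Q_j(x)}(x,\lambda)$ decreases to $a(x,\lambda)$, there is a dyadic square $Q$ such that the set $G$ of those pairs which also satisfy
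\[
x\in Q,\qquad f_Q(x,\lambda)-a(x,\lambda)\le\eps/2
\]
has positive measure. The measure $\mu\restr Q$ and the set $G$ satisfy \eqref{e:G1}. They also satisfy \eqref{e:G2}, because $Q_j(x)\subset Q\cap B_r(x)$ for large $j$.

For each $x$, $\nu_1$-almost every $\lambda\in G_x$ is a $\nu_1$-density point of $G_x$. By Fubini's theorem we find $r_0>0$, $\lambda_0\in\R$ and a set $F$ with $\mu(F)>0$ such that every $x\in F$ satisfies
\[
(x,\lambda_0)\in G,\qquad\nu_1(B_r(\lambda_0)\setminus G_x)\le\eps\,\nu_1(B_r(\lambda_0))\quad\text{for }0<r\le r_0.
\]
By Lemma \ref{l:atoms}(2) we may assume that $F$ is compact, that $P_{\lambda_0}$ is injective on $F$, and that $P_{\lambda_0\sharp}(\mu\restr F)$ is absolutely continuous with density at least $10/K$ on $T:=P_{\lambda_0}(F)$. Thus $|T|>0$, and
\[
F=\{(v+\lambda_0g(v),g(v)):v\in T\}
\]
for a continuous function $g\colon T\to\R$. Put $M:=4\max\{1/\eps,2/r_0\}$.

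\smallskip
\emph{Step 2: concentration of the heights.} Let $J$ be a nondegenerate compact interval with $|J\cap T|\ge0.9|J|$, and set
\[
\theta(H):=|J|^{-1}\,|\{v\in J\cap T:g(v)\in H\}|.
\]
We claim that $\theta(H_J)\ge0.8$ for some closed interval $H_J$ of length $M|J|$.

Suppose not. Let $D$ be the least of the numbers $2^pM|J|/4$, $p=0,1,\dots$, such that some interval $H=[h_0-D,h_0+D]$ has $\theta(H)\ge0.1$. Let $2H:=[h_0-2D,h_0+2D]$. If $p=0$, then $\theta(2H)<0.8$ by assumption. If $p\ge1$, then $2H$ is a union of four closed intervals of radius $D/2$, so $\theta(2H)<0.4$ by minimality. In both cases $\theta(\R\setminus2H)\ge0.1$. Hence the sets
\[
X:=\{x\in F\cap P_{\lambda_0}^{-1}(J):h(x)\in H\},\qquad Y:=\{y\in F\cap P_{\lambda_0}^{-1}(J):h(y)\notin2H\}
\]
both have measure at least $|J|/K$. The choice of $M$ gives $D\ge|J|/\eps$ and $2|J|/D\le r_0$. This contradicts Proposition \ref{p:key}, applied to $\mu\restr Q$.

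\smallskip
\emph{Step 3: a Lipschitz piece.} By Lebesgue's density theorem, there are $w_1>0$ and a compact set $T'\subset T$ with $|T'|>0$ such that $|J\cap T|\ge0.9|J|$ for every interval $J$ that meets $T'$ and has length at most $w_1$. We may assume that $T'$ has diameter at most $w_1$.

Let $J$ be such a compact interval and let $v\in J\cap T'$. By repeated bisection, choose intervals $J=J_0\supset J_1\supset\cdots$ containing $v$. The sets $g^{-1}(H_{J_j})\cap J_j$ and $g^{-1}(H_{J_{j+1}})\cap J_{j+1}$ lie in $J_j$ and have lengths at least $0.8|J_j|$ and $0.4|J_j|$. So they intersect, and therefore $H_{J_j}\cap H_{J_{j+1}}\ne\emptyset$. By continuity of $g$, the intervals $H_{J_j}$ converge to $g(v)$. It follows that
\[
\dist(g(v),H_J)\le\sum_{j\ge1}M|J_j|=M|J|.
\]
Taking $J=[v,v']$, we get $|g(v)-g(v')|\le3M|v-v'|$ for $v,v'\in T'$.

Thus $F':=F\cap P_{\lambda_0}^{-1}(T')$ lies on a Lipschitz curve and has positive $\mu$-measure. Moreover $\mu\restr F'\ll\HH^1$, since its projection is absolutely continuous. So $\mu\restr F'$ is $1$-rectifiable, which is a contradiction.
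\end{proof}

\section{Rectifiability in arbitrary dimension and codimension}\label{s:higher}

Write $x=(t,h)\in\R^m\times\R^{n-m}$. For an $m\times(n-m)$ matrix $\lambda$, set
\[
P_\lambda x:=t-\lambda h,\qquad V_\lambda:=(\ker P_\lambda)^\perp.
\]
The map $\lambda\mapsto V_\lambda$ is a diffeomorphism onto an open subset of $\Gr(n,m)$. The map $P_\lambda$ is the composition of $\pi_{V_\lambda}$ with a linear isomorphism, so the two have the same sectional measures.

Let $\bar\nu$ be the law of a matrix with independent entries, each distributed according to $\nu_1(\Gamma_1)^{-1}\nu_1\restr\Gamma_1$. We define $\nu$ as the image of $\bar\nu$ under $\lambda\mapsto V_\lambda$, and $\Gamma$ as the image of the set of matrices with entries in $\Gamma_1$. By Lemma \ref{l:nu}(2), $\Gamma$ is compact and satisfies \eqref{e:size}, with $c$ now depending on $n$ and $m$. In particular, $\gamma_{n,m}(\Gamma)=0$.

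The product structure allows us to vary one entry at a time. A reduction to the plane by slicing was used by White \cite{whi} in his proof of the classical theorem.

\begin{proof}[Proof of Theorem \ref{t:central}]
We prove \eqref{e:goal} with $P=P_\lambda$ for $\bar\nu$-a.e. $\lambda$.

\smallskip
\emph{Step 1: planar slices.} Fix an entry $(p,q)$. Write $\lambda=(\lambda',\tau)$, where $\tau=\lambda_{pq}$, and let $\bar\nu'$ be the law of $\lambda'$. Let $z_{\lambda'}(x)\in\R^{m-1}$ consist of the components of $P_\lambda x$ other than the $p$-th; these do not depend on $\tau$. (If $m=1$, the variable $z$ is absent.) Define
\[
\Psi_{\lambda'}(x):=\big((P_{(\lambda',0)}x)_p,\,h_q\big)\in\R^2.
\]
Then $(P_\lambda x)_p=P_\tau(\Psi_{\lambda'}x)$, where $P_\tau$ is the planar projection.

Disintegrate the image of $\mu\otimes\bar\nu'$ under $(x,\lambda')\mapsto(z_{\lambda'}(x),\lambda',\Psi_{\lambda'}(x))$ with respect to its first two components. We obtain a Borel family of planar probability measures $\mu_{z,\lambda'}$ such that, for $\bar\nu'$-a.e. $\lambda'$,
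\begin{equation}\label{e:dis}
(z_{\lambda'},\Psi_{\lambda'})_\sharp\mu=\int\delta_z\otimes\mu_{z,\lambda'}\,d\omega_{\lambda'}(z),\qquad\omega_{\lambda'}:=(z_{\lambda'})_\sharp\mu.
\end{equation}
The quantity $\mu_{z,\lambda'}\big(A(\mu_{z,\lambda'},P_\tau)\setminus R(\mu_{z,\lambda'})\big)$ is a Borel function of $(z,\lambda',\tau)$. By Theorem \ref{t:plane}, for each $(z,\lambda')$ it vanishes for $\nu_1$-a.e. $\tau$. By Fubini's theorem, for $\bar\nu$-a.e. $\lambda$ it vanishes for $\omega_{\lambda'}$-a.e. $z$. We fix $\lambda$ for which this and \eqref{e:dis} hold for every entry $(p,q)$.

\smallskip
\emph{Step 2: approximate partial derivatives.} Let $F\subset A(\mu,P_\lambda)$ be one of the compact sets given by Lemma \ref{l:atoms}(2). It suffices to show that $\mu\restr F$ is $m$-rectifiable. We have
\[
F=\{(y+\lambda g(y),g(y)):y\in T\},\qquad T:=P_\lambda(F),
\]
for a continuous map $g\colon T\to\R^{n-m}$, which we extend by zero. The image $\sigma$ of $\LL^m\restr T$ under this parametrization has the same null sets as $\mu\restr F$.

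Fix $(p,q)$ and write $y=(z,v)$, where $v$ is the $p$-th coordinate. Let $T_z:=\{v:(z,v)\in T\}$, and let $\sigma_z$ be the image of $\LL^1\restr T_z$ under
\[
v\mapsto\big(v+\tau g_q(z,v),\,g_q(z,v)\big).
\]
Then $(z_{\lambda'},\Psi_{\lambda'})_\sharp\sigma=\int\delta_z\otimes\sigma_z\,dz$, and this measure is absolutely continuous with respect to \eqref{e:dis}. Hence $|T_z|\,dz\ll\omega_{\lambda'}$. By uniqueness of disintegrations, $\sigma_z\ll\mu_{z,\lambda'}$ for almost every $z$ with $|T_z|>0$. The measure $\sigma_z$ is sectional for $P_\tau$. By Step 1, it is $1$-rectifiable for almost every such $z$.

So $\sigma_z$ is carried by countably many $C^1$ curves. By Sard's theorem, the points at which these curves are tangent to $\ker P_\tau$ have a null projection, so they carry no $\sigma_z$-mass. Near any other point, the curve has the form $\{(v+\tau\psi(v),\psi(v))\}$ with $\psi$ of class $C^1$. Thus almost every $v\in T_z$ is a density point of a set on which $g_q(z,\cdot)$ agrees with a $C^1$ function. By Fubini's theorem, the $p$-th approximate partial derivative of $g_q$ exists almost everywhere in $T$.

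This holds for all $(p,q)$. By Theorem \ref{t:partials}, $T$ is covered, up to a null set, by countably many sets on which $g$ is Lipschitz. So $\sigma$ is carried by a countably $m$-rectifiable set. Also $\sigma\ll\HH^m$, because $P_{\lambda\sharp}\sigma\ll\LL^m$. This completes the proof.
\end{proof}

\section{Applications}\label{s:appl}

As in \cite{tas1}, we associate with a Borel set $E\subset\R^n$ and a plane $V$ the measure
\[
\mu_V(B):=\int_V\#\big(B\cap E\cap\pi_V^{-1}(y)\big)\,d\HH^m(y).
\]
The integrand is the increasing limit of $\sum_Q\mathbf 1_{\pi_V(B\cap E\cap Q)}(y)$, where $Q$ ranges over the dyadic cubes of side $2^{-j}$ and $j\to\infty$. Since analytic sets are universally measurable, it is measurable in $y$, and $\mu_V(B)$ is $\nu$-measurable in $V$. If $\mu_V$ is finite, then it is sectional for $\pi_V$. Moreover, $\mu_V(B)=0$ if and only if $\HH^m(\pi_V(B\cap E))=0$.

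\subsection{The projection theorem}

\begin{proof}[Proof of Theorem \ref{t:bf}]
We may assume $\HH^m(E)<\infty$. Projections do not increase $\HH^m$, so the formula above gives $\mu_V\le\HH^m\restr E$. By Theorem \ref{t:central} with $\mu=\HH^m\restr E$, the measure $\mu_V$ is $m$-rectifiable for $\nu$-a.e. $V$. If $E$ is purely unrectifiable, this forces $\mu_V=0$, that is, $\HH^m(\pi_V(E))=0$.

Conversely, suppose that $E$ contains a countably $m$-rectifiable Borel set $R$ of positive measure. For each $m$-plane $W$, the function $\lambda\mapsto\det(P_\lambda|_W)$ is a nonzero polynomial. Its zero set is $\bar\nu$-null, because $\bar\nu$ is a product of measures without atoms. By Fubini's theorem, for $\nu$-a.e. $V$ the tangential Jacobian of $\pi_V$ is nonzero at almost every point of $R$. The area formula then gives $\HH^m(\pi_V(R))>0$.
\end{proof}

\subsection{Structure of the integral geometric measures}
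The new ingredient here is Theorem \ref{t:central}. The remaining step, that an exponent $p>1$ forces absolute continuity, is the key observation of \cite{tas1}. We give a short proof of it.

\begin{proof}[Proof of Theorem \ref{t:federer}]
It is enough to find $R$ with $\HH^m(\pi_V(E\setminus R))=0$ for $\nu$-a.e. $V$, since then every Borel subset of $E\setminus R$ has gauge zero. We may therefore assume $p<\infty$. Let $\mu:=\II^m_{p,\nu}\restr E$, which is a finite Borel measure.

Let $B$ be a Borel set, and let $\mathcal C_j$ be countable Borel coverings of $B\cap E$ by sets of diameter at most $1/j$. Then
\[
\#\big(B\cap E\cap\pi_V^{-1}(y)\big)\le\liminf_{j\to\infty}\sum_{S\in\mathcal C_j}\mathbf 1_{\pi_V(S)}(y).
\]
Choose these coverings to be asymptotically optimal for $\mu(B)$. Fatou's lemma and Minkowski's inequality give
\[
\|V\mapsto\mu_V(B)\|_{L^p(\nu)}\le\mu(B).
\]
In particular, for $\nu$-a.e. $V$ the measure $\mu_V$ is finite and vanishes on all dyadic cubes of $\mu$-measure zero. For such $V$, the functions $u_j^V(x):=\mu_V(Q_j(x))/\mu(Q_j(x))$ form a martingale with respect to $\mu$. Summing over the cubes $Q$ of side $2^{-j}$ with $\mu(Q)>0$, we find
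\[
\iint(u_j^V)^p\,d\mu\,d\nu(V)=\sum_Q\mu(Q)^{1-p}\int\mu_V(Q)^p\,d\nu(V)\le\mu(\R^n).
\]
The inner integral on the left increases with $j$. So for $\nu$-a.e. $V$ the martingale is bounded in $L^p(\mu)$, and hence $\mu_V\ll\mu$.

Let $R$ be a countably $m$-rectifiable Borel set carrying $\mu\restr R(\mu)$. By Theorem \ref{t:central} and \eqref{e:R}, we have $\mu_V(E\setminus R)=0$ for $\nu$-a.e. $V$, as required.
\end{proof}

\subsection{Analytic capacity}
We use the following consequence of Calder\'on's theorem \cite{cal}: a compact set that meets a Lipschitz curve in a set of positive length has positive analytic capacity.

\begin{proof}[Proof of Corollary \ref{c:vit}]
Choose a line $\ell$ that satisfies the hypotheses and the conclusion of Theorem \ref{t:central}. Let $\sigma$ be the part of $\mu$ lying over the absolutely continuous part of $\pi_{\ell\sharp}\mu$. Then $\sigma\ne0$, and almost all of its slices are carried by countable sets. So $\sigma$ is sectional for $\pi_\ell$, and therefore $1$-rectifiable. Hence $E$ meets a Lipschitz curve in a set of positive length, and $\gamma(E)>0$.
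\end{proof}

\appendix
\section{Large exceptional sets}\label{a:large}

The following example is of a classical type, and we claim no novelty for it. The set is a variant of Besicovitch's purely unrectifiable graphs, and the slopes are chosen arithmetically, in the spirit of \cite{km}.

\begin{proposition}
Let $\phi$ be a gauge function with $\phi(r)/r\to\infty$ as $r\to0$. There are a compact purely $1$-unrectifiable set $E\subset\R^2$ with $\HH^1(E)<\infty$ and a compact set $\Lambda\subset[0,1]$ with $\HH^\phi(\Lambda)>0$, such that $|P_\lambda(E)|>0$ for every $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Let $\eta_j:=2^{-j}/10$. Choose rapidly increasing integers $N_j$, each dividing the next. Let $\Lambda_0:=[0,1]$, and let $\Lambda_j$ be the union of the intervals $[a/N_j,(a+\eta_j)/N_j]$, $a\in\mathbb Z$, that are contained in $\Lambda_{j-1}$. Put $\Lambda:=\bigcap_j\Lambda_j$. The natural probability measure on $\Lambda$ gives mass at most $3r\prod_{i\le j}(2/\eta_i)$ to any interval of length $r\in[1/N_{j+1},1/N_j]$. This is at most $\phi(r)$ if $N_j$ is large enough. Hence $\HH^\phi(\Lambda)>0$.

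Choose integers $M_j\ge N_j/\eta_j$, and set $w_0:=2$ and $w_j:=w_{j-1}/(2M_j)$. Let $\psi$ be the $1$-periodic extension of $\mathbf 1_{[0,1/2)}$. On $[0,1)$ define
\[
g_j(t):=\sum_{i\le j}N_iw_i\,\psi(t/w_i),\qquad g:=\lim_jg_j.
\]
Let $E_j$ and $E$ be the closures of the graphs of $g_j$ and $g$. The function $g_j$ is constant on consecutive intervals of length $w_j/2$, and $0\le g-g_j\le w_j/2$. So $E$ is covered by $2/w_j$ squares of side $w_j/2$, and $\HH^1(E)<\infty$.

Each horizontal segment of $E_{j-1}$ consists of $M_j$ periods of length $w_j$. In passing to $E_j$, the projection of the first half of each period is shifted by $\lambda N_jw_j$. For $\lambda\in\Lambda$, this shift is within $\eta_jw_j$ of a multiple of $w_j$. So at most a length $(\eta_jM_j+N_j)w_j\le2\eta_jM_jw_j$ of the projection of the segment is uncovered. Hence $|P_\lambda(E_j)|\ge|P_\lambda(E_{j-1})|-2\eta_j$. Since $E_j$ lies within distance $w_j$ of the compact set $E$, we obtain $|P_\lambda(E)|\ge\frac45$.

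Finally, $h(E)$ is covered by $2^j$ intervals of length $w_j$, so it is null. If $E$ met a $C^1$ curve in a set of positive length, the curve would therefore be horizontal at almost every point of the intersection. As $g$ is continuous outside a countable set, it would then be Lipschitz on a set $T$ of positive measure. Near a density point of $T$, and for large $j$, both halves of some period of length $w_j$ meet $T$. The values of $g$ on these two halves differ by at least $(N_j-1)w_j$, which is a contradiction.
\end{proof}

\end{document}
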